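\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Self-Synchronizing Pulse Position Modulation\\ with Optimal Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pulse position modulation (PPM) can be made self-synchronizing by inserting a marker defined by a difference system of sets. For frames of $n$ slots and comma-free index $\rho$, this takes about $\sqrt{2\rho n}$ slots, and no fixed marker can take fewer. In this paper we determine the cost of synchronization when arbitrary binary codes of constant weight $K\le n/2$ are allowed. For every index up to any fixed fraction of the Plotkin-type limit, the least redundancy has order $\log n+\rho^2/K$. We find it asymptotically, constant included, unless these two terms have the same order. In particular, we obtain the exact trade-off between information rate and relative comma-free index. When $K/\log n\to\infty$, we also show that the Golomb--Gordon--Welch bound is asymptotically attained if and only if $\rho=o(\sqrt{K/\log n})$. The results extend to binary codes with no weight constraint, and any error-correcting code can be made self-synchronizing at the same cost.
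\end{abstract}

\begin{IEEEkeywords}
Pulse position modulation, synchronization, self-synchronizing code, comma-free index, constant-weight code, difference system of sets.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{T}{his} paper asks how much information a sequence of pulses must give up for the receiver to find its frame boundaries in the presence of noise. Following Fujiwara \cite{F}, we regard a frame of $n$ time slots carrying $K$ pulses as a binary word of length $n$ and weight $K$. A misaligned receiver sees the end of one codeword followed by the beginning of another. A code has \textit{comma-free index} $\rho$ if every such word differs from every codeword in at least $\rho$ slots, so that synchronization survives fewer than $\rho/2$ errors in the window.

The main construction of \cite{F}, Theorem II.1 there, fixes the slots specified by a \textit{difference system of sets} (DSS) and places a constant-weight code in the remaining ones. Levenshtein \cite{L71} proved that at least $\sqrt{2\rho(n-1)}$ slots must be fixed, and that this is asymptotically enough when $\rho=o(n)$. Tsunoda and Fujiwara \cite{TF} settled the case $\rho\sim\delta n$ with a random construction, which gives binary codes of rate $1-\sqrt{2\delta}$. There is thus no asymptotic room for improvement among fixed markers.

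General codes are known to do better when the index is small. Golomb, Gordon, and Welch \cite{GGW} showed that a binary code of index one has at most $2^n/n$ words, and Eastman \cite{E} attained the exact form of their bound for odd $n$. Levenshtein \cite{L69} established the order of the largest size of a binary code that provides synchronization and corrects a given number of errors; see also the survey \cite{L04}. Levy and Yaakobi \cite{LY} gave efficiently encodable codes of minimum distance $d$ and index $\rho$ with
\begin{equation}\label{eq:LY}
\left\lfloor\tfrac{d+1}{2}\right\rfloor\log_2n+(\rho-1)\log_2\log_2n+O(\rho\log\rho)
\end{equation}
redundant bits. Their codes have the stronger property of being non-overlapping, which limits a binary code to $(\frac1{2e}+o(1))2^n/n$ words \cite{Bl}. In both \eqref{eq:LY} and the marker constructions, the redundancy grows at least linearly with the index.

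Our purpose is to find the optimal redundancy. For binary codes with no weight constraint, the answer is as follows. Every index $\rho=o(\sqrt{n/\log n})$ is free of charge: there are codes with $(1-o(1))2^n/n$ words, and this range of $\rho$ is best possible. The redundancy remains $(1+o(1))\log_2n$ bits while $\rho=o(\sqrt{n\log n})$. Beyond that scale it is asymptotic to $3\rho^2/(2n\ln2)$ bits as long as $\rho=o(n)$. For $\rho\sim\delta n$ with $0<\delta<1/2$, the optimal rate is
\begin{equation}\label{eq:rate}
1-\frac{2b\delta-\ln\cosh b}{\ln2},\qquad\text{where $b$ is defined by}\quad\delta=\int_0^1y\tanh(by)\,dy.
\end{equation}
Table \ref{tab} compares this with the best rate a marker can give. Theorem \ref{main} states these results together with their counterparts for every number of pulses. To our knowledge, neither the optimal rate nor the two thresholds were known. Our results concern existence, and we do not give efficient encoders.

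\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\caption{Asymptotic rates of binary codes of relative index $\delta$}
\label{tab}
\centering
\begin{tabular}{lccccc}
\hline\hline
$\delta$&$0.05$&$0.1$&$0.2$&$0.3$&$0.4$\\
\hline
Optimal DSS \cite{TF}&$0.684$&$0.553$&$0.368$&$0.225$&$0.106$\\
Optimal code \eqref{eq:rate}&$0.995$&$0.978$&$0.910$&$0.786$&$0.578$\\
\hline\hline
\end{tabular}
\end{table}

\section{The scheme}
Slots are indexed by $\mathbb{Z}_n=\{0,\dots,n-1\}$. For $1\le s\le n-1$, the \textit{splice} of words $x$ and $x'$ with \textit{offset} $s$ is $(x_s,\dots,x_{n-1},x'_0,\dots,x'_{s-1})$. A code has \textit{index} $\rho$ if each splice of two codewords, possibly equal, is at Hamming distance at least $\rho$ from each codeword.

We treat two ambient spaces $\X$ at once. In the \textit{constant-weight case}, $\X$ is the set of words of length $n$ and weight $K$, where $K\le n/2$ without loss of generality. In the \textit{unrestricted case}, $\X=\mathbb{F}_2^n$ and we formally set $K=n/2$. Throughout,
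\[
w=\frac Kn,\qquad v=nw(1-w),\qquad L=\ln n,\qquad \xi=\rho\sqrt{\frac LK},\qquad h=K-\left\lceil\frac\rho2\right\rceil+1 .
\]
Note that $K/2\le v\le K$. If $M$ is the largest size of a code of index $\rho$ in $\X$, the optimal \textit{redundancy} is $r=\ln(|\X|/M)$. When $w$ is constant, a code built from a DSS has redundancy $\Omega(\sqrt{\rho n})$, because it fixes at least $\sqrt{\rho(n-1)/2}$ slots to the same value.

A \textit{profile} is a nondecreasing function $p:[0,1]\to[0,1]$ with $\int p=w$. Its \textit{spread} is
\[
G(p)=\iint|p(u)-p(u')|\,du\,du'=2\int_0^1(2u-1)p(u)\,du\le2w(1-w).
\]
Let $H(\cdot)$ and $D(\cdot\|\cdot)$ denote binary entropy and relative entropy in nats. Define
\[
I_w(\delta)=\inf_{G(p)\ge\delta}\int_0^1D(p(u)\|w)\,du=H(w)-\sup_{G(p)\ge\delta}\int_0^1H(p(u))\,du .
\]
The average distance from a word of weight $K$ to its nontrivial cyclic shifts is $2vn/(n-1)$, so the index cannot substantially exceed $2v$. The following is our main result.

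\begin{theorem}\label{main}
Fix $0<\varepsilon\le1$. Let $n\to\infty$, and let $K$ and $\rho$ depend on $n$ with $2\le K\le n/2$ and $1\le\rho\le\min\{2K-2,(2-\varepsilon)v\}$. Then $r=\Theta(L+\rho^2/K)$. More precisely, the following hold.
\begin{enumerate}
\item If $\rho^2/(KL)\to\infty$, then $r\sim nI_w(\rho/n)$. If in addition $\rho=o(K)$, then $r\sim3\rho^2/(8v)$.
\item If $\rho^2/(KL)\to0$, then $r\sim(K/h)\ln n$.
\item Suppose that $K/L\to\infty$. Then $M\sim|\X|/n$ if and only if $\xi\to0$. If $\xi$ is bounded away from zero, then $r=\ln n+\Theta(\xi+\rho^2/K)$.
\end{enumerate}
\end{theorem}

Subsection \ref{limits} gives the lower bounds on $r$. Subsection \ref{sync} gives the constructions and completes the proof. Subsection \ref{mod} adds error correction.

We will often use McDiarmid's inequality \cite{McD}: if changing the $i$th of several independent variables changes a function $f$ by at most $a_i$, then each of the events $f\le\E f-a$ and $f\ge\E f+a$ has probability at most $\exp(-2a^2/\sum a_i^2)$. It applies to both ambient spaces by the next observation.

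\begin{proposition}\label{product}
A uniformly random $x\in\X$ is a function of at most $2K$ independent uniform variables on finite sets, such that changing one variable changes at most two slots. Moreover, $x$ has weight at most $2K$, and $\Pr(x_t=1,\,x_{t'}=0)\ge w(1-w)$ for $t\ne t'$.
\end{proposition}
\begin{IEEEproof}
Only the first claim in the constant-weight case needs an argument. We use Floyd's algorithm \cite{BF}. For $j=n-K,\dots,n-1$, draw a uniform element of $\{0,\dots,j\}$ and add it to the support, adding $j$ instead if it is already present. The result is a uniform $K$-set. Changing one draw changes the current set by at most one exchange. If two current sets are $T\cup\{a\}$ and $T\cup\{a'\}$, a common draw outside $\{a,a'\}$ adds the same element to both. The draw $a$ produces $T\cup\{a,j\}$ and $T\cup\{a,a'\}$, and the draw $a'$ is symmetric. Hence the two sets always differ by at most one exchange.
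\end{IEEEproof}

\subsection{Limits on synchronization}\label{limits}
We begin by evaluating $I_w$.

\begin{proposition}\label{profile}
For $0\le\delta<2w(1-w)$, the infimum defining $I_w(\delta)$ is attained by the profile $p(u)=1/(1+e^{a-bu})$, where $a$ and $b\ge0$ are chosen to give mean $w$ and spread $\delta$. For fixed $0<\varepsilon\le1$, the following hold uniformly in $w\le1/2$ and $0<\delta\le(2-\varepsilon)w(1-w)$.
\begin{enumerate}
\item $I_w(\delta)=\Theta(\delta^2/w)$.
\item If $\delta'\sim\delta$, then $I_w(\delta')\sim I_w(\delta)$.
\item If $\delta=o(w)$, then $I_w(\delta)\sim3\delta^2/(8w(1-w))$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
For each $b\ge0$ a unique $a$ gives mean $w$. The resulting spread is continuous in $b$, vanishes at $b=0$, and tends to $2w(1-w)$ as $b\to\infty$. This profile maximizes $H(p)+(bu-a)p$ at every $u$. Integrating over $u$ proves its optimality.

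For 1), we have $G(p)\le4\int(w-p)_+$ and $D(p\|w)\ge(w-p)_+^2/(2w)$, so that $I_w(\delta)\ge\delta^2/(32w)$. Conversely, put $\eta=w+\varepsilon(1-w)/2$, and let $p_0$ equal $w/\eta$ on $[1-\eta,1]$ and zero elsewhere. Its spread is $\delta_0=(2-\varepsilon)w(1-w)$ and its variance is at most $2w^2(1-w)/\varepsilon$. The profile $w+(\delta/\delta_0)(p_0-w)$ has spread $\delta$. Since $D(p\|w)\le(p-w)^2/(w(1-w))$, we get $I_w(\delta)\le2w(\delta/\delta_0)^2/\varepsilon=O(\delta^2/w)$.

The constraints on $p$ are linear, so $I_w$ is convex and nondecreasing. Its slopes on $[0,(1+\varepsilon/8)\delta]$ are therefore at most $8I_w((1+\varepsilon/4)\delta)/(\varepsilon\delta)$. This is $O(\delta/w)$ by 1) with $\varepsilon/2$ in place of $\varepsilon$, which proves 2).

The profile $w+\frac32\delta(2u-1)$ gives the upper bound in 3). For the lower bound we use $D(p\|w)\ge y(p-w)-\Lambda(y)$, where
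\[
\Lambda(y)=\ln(1-w+we^y)-wy=(1+O(y))\,w(1-w)y^2/2
\]
as $y\to0$. Take $y=b(2u-1)$ with $b=3\delta/(2w(1-w))$ and integrate. This gives $I_w(\delta)\ge b\delta/2-(1+o(1))w(1-w)b^2/6$, as required.
\end{IEEEproof}

For $w=1/2$, the optimal profile can be written as $(1+\tanh(b(2u-1)))/2$ after rescaling $b$. Its spread is $\delta=\int_0^1y\tanh(by)\,dy$, and integration by parts gives $I_{1/2}(\delta)=2b\delta-\ln\cosh b$. Thus \eqref{eq:rate} is a special case of Theorem \ref{main}.

A cyclic shift of a codeword is a splice. Hence the $n$ cyclic shifts $\mathcal{C}_0,\dots,\mathcal{C}_{n-1}$ of a code $\mathcal{C}$ of index $\rho$ are at mutual distance at least $\rho$. In particular they are disjoint, which gives the bound $r\ge L$ of \cite{GGW}. To exploit their distance, we apply the sequential coupling of Marton \cite{Ma} to all $n$ shifts at once.

\begin{theorem}\label{converse}
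If a nonempty code of index $\rho$ exists in $\X$, then
\[
r\ge nI_w\!\left(\frac{\rho(n-1)}{n^2}\right)-\ln(n+1).
\]
\end{theorem}
\begin{IEEEproof}
Let $\mathcal{C}$ be such a code and let $U=(U_0,\dots,U_{n-1})$ be uniform on $[0,1]^n$. For each $s$, generate a uniform word $X^s\in\mathcal{C}_s$ slot by slot as follows. If $p_{s,t}$ is the conditional probability of a pulse in slot $t$ given $X^s_0,\dots,X^s_{t-1}$, set $X^s_t=1$ exactly when $U_t<p_{s,t}$. For $s\ne s'$, the words $X^s$ and $X^{s'}$ differ in at least $\rho$ slots. Taking expectations gives
\[
\sum_t\E|p_{s,t}-p_{s',t}|\ge\rho .
\]
Let $S$, $S'$, and $T$ be uniform on $\mathbb{Z}_n$, independent of each other and of $U$. Given $(T,U)$, the variables $p_{S,T}$ and $p_{S',T}$ are independent with a common distribution function $F_{T,U}$. Let $F=\E F_{T,U}$ be the distribution function of $p_{S,T}$ and let $p$ be its quantile function. By concavity,
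\[
\frac{\rho(n-1)}{n^2}\le\E|p_{S,T}-p_{S',T}|=2\,\E\!\int F_{T,U}(1-F_{T,U})\le2\int F(1-F)=G(p).
\]
The chain rule for entropy gives $\ln|\mathcal{C}|=n\int H(p)$. In the constant-weight case $\int p=w$. In the unrestricted case we replace $p(u)$ by $(p(u)+1-p(1-u))/2$, which has mean $1/2$, the same spread, and no smaller entropy. The claim now follows from the definition of $I_w$ and the bound $|\X|\ge e^{nH(w)}/(n+1)$.
\end{IEEEproof}

For smaller indices we need to know how quickly a small set expands. Inequalities of this kind go back to Harper \cite{Ha}; see \cite{CEK} for constant weight. We prove a version that suits Proposition \ref{product}.

\begin{proposition}\label{expand}
Let $\mu$ be the uniform measure on a product of $N$ finite sets, and let $\mu(A)=e^{-\lambda}$ with $\lambda\ge8$. Let $A^+$ be the set of points that differ from a point of $A$ in at most one coordinate. Then
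\[
\sqrt{-\ln\mu(A^+)}\le\sqrt\lambda-\frac1{8\sqrt N}.
\]
\end{proposition}
\begin{IEEEproof}
Generate a uniform $X\in A$ coordinate by coordinate. Let $D_i$ be the relative entropy of the conditional law of $X_i$ with respect to the uniform law, so that $\E\sum D_i=\lambda$. We generate a second point $Z$ alongside. Call step $i$ \textit{active} if $X$ and $Z$ agree so far and $D_i\ge\lambda/(2N)$. At an active step, $Z_i$ is uniform and maximally coupled with $X_i$. At any other step, $Z_i=X_i$. Then $Z\in A^+$.

Put $g=\E\sum_{i\text{ active}}D_i$ and $\pi=\Pr(Z\ne X)$. By the chain rule and the convexity of relative entropy,
\[
-\ln\mu(A^+)\le D(\operatorname{law}(Z)\|\mu)\le\lambda-g .
\]
It therefore suffices to show that $g\ge\frac14\sqrt{\lambda/N}$. By Pinsker's inequality, an active step causes a disagreement with probability at most $\sqrt{D_i/2}\le D_i\sqrt{N/\lambda}$. Thus $g\ge\pi\sqrt{\lambda/N}$, which is enough if $\pi\ge1/4$.

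Let $\lambda_i=-\ln\mu(A\mid X_1,\dots,X_i)$. This is the conditional expectation of $\sum_{j>i}D_j$ after step $i$, and $e^{\lambda_i}$ is a supermartingale. If $\tau$ is the step at which the disagreement occurs, then
\[
\E[(\lambda_\tau-\lambda)1_{Z\ne X}]\le\E[e^{\lambda_\tau-\lambda}1_{Z\ne X}]\le1 .
\]
Every inactive step either has $D_i<\lambda/(2N)$ or comes after $\tau$. Hence $\lambda\le g+\lambda/2+\pi\lambda+1$. If $\pi<1/4$, this gives $g\ge\lambda/4-1\ge\sqrt\lambda/4$.
\end{IEEEproof}

\begin{theorem}\label{packing}
For $n\ge e^8$, it holds that
\[
\sqrt r\ge\sqrt L+\frac{\lceil\rho/4\rceil-1}{8\sqrt{2K}}.
\]
\end{theorem}
\begin{IEEEproof}
Take the preimages of the $n$ shifts of an optimal code in the product space of Proposition \ref{product}. Each has measure $e^{-r}$. Their neighborhoods of radius $j=\lceil\rho/4\rceil-1$ are disjoint, because $4j<\rho$. One of these neighborhoods has measure at most $1/n\le e^{-8}$. Apply Proposition \ref{expand} $j$ times, starting from the corresponding preimage.
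\end{IEEEproof}

\subsection{Synchronization layer}\label{sync}
A DSS forces a pulse into some slots and forbids it in others. Our first construction instead ranks all slots and asks only that pulses tend to occupy slots of high rank. As in \cite{TF}, the pattern is chosen at random.

\begin{theorem}\label{rank}
If $n\ge3$ and $\delta=(\rho+64\sqrt{KL})/n$ is less than $2w(1-w)$, then $r\le nI_w(\delta)+3$.
\end{theorem}
\begin{IEEEproof}
For $u\in[0,1]^n$, $s\ne0$, and $J\subseteq\mathbb{Z}_n$, define
\[
R_{s,J}(x)=\sum_{t\in J}x_t\sgn(u_t-u_{t+s}),\qquad R_s=R_{s,\mathbb{Z}_n}.
\]
Let $\mathcal{C}_u$ consist of the words $x\in\X$ that satisfy
\begin{equation}\label{eq:tests}
R_{s',J}(x)\ge|J|\delta/2-16\sqrt{KL}
\end{equation}
for $(s',J)=(s,\mathbb{Z}_n)$, $(-s,[0,s))$, and $(-s,[s,n))$, for all $1\le s\le n-1$. If $z\in\mathcal{C}_u$ and $y$ is the splice of $x,x'\in\mathcal{C}_u$ with offset $s$, then
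\begin{equation}\label{eq:sep}
R_s(z)\ge\rho/2,\qquad R_s(y)=-R_{-s,[s,n)}(x)-R_{-s,[0,s)}(x')\le-\rho/2 .
\end{equation}
Changing one slot changes $R_s$ by at most one. Hence $\mathcal{C}_u$ has index $\rho$ for every $u$.

It remains to find a large $\mathcal{C}_u$. Let $p$ be the optimal profile of spread $\delta$. We compare two laws for $(x,u)$. Under $\mathbb{Q}$, the two are independent and uniform. Under $\mathbb{P}$, the word $x$ is uniform, and given $x$ the $u_t$ are independent, with density $p/w$ if $x_t=1$ and $(1-p)/(1-w)$ if $x_t=0$. Then $D(\mathbb{P}\|\mathbb{Q})=nI_w(\delta)$.

Work under $\mathbb{P}$ and condition on $x$. The mean of $\sgn(u_t-u_{t+s})$ is zero if $x_t=x_{t+s}=1$. If $x_t=1$ and $x_{t+s}=0$, it is
\[
\kappa=\iint\sgn(a-a')\frac{p(a)(1-p(a'))}{w(1-w)}\,da\,da'=\frac{\delta}{2w(1-w)}<1 .
\]
Thus $\E[R_{s,J}\mid x]=\kappa\sum_{t\in J}x_t(1-x_{t+s})$, whose mean is at least $|J|\delta/2$. This function of $x$ changes by at most one when a slot is changed. By Proposition \ref{product} and McDiarmid's inequality, it falls $4\sqrt{KL}$ below its mean with probability at most $n^{-4}$. Given $x$, the sum $R_{s,J}$ depends on at most $4K$ of the $u_t$, each of which changes it by at most four. So it falls $12\sqrt{KL}$ below its conditional mean with probability at most $n^{-4}$.

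There are fewer than $3n$ conditions \eqref{eq:tests}. The event $\mathcal{E}=\{x\in\mathcal{C}_u\}$ therefore has $\mathbb{P}(\mathcal{E})\ge1-1/n$. By the data processing inequality,
\[
nI_w(\delta)\ge\mathbb{P}(\mathcal{E})\ln\frac1{\mathbb{Q}(\mathcal{E})}-\ln2 .
\]
Since $I_w(\delta)\le\ln2$, we obtain $-\ln\mathbb{Q}(\mathcal{E})\le nI_w(\delta)+3$. Finally, $\mathbb{Q}(\mathcal{E})$ is the average of $|\mathcal{C}_u|/|\X|$ over $u$.
\end{IEEEproof}

By \eqref{eq:sep}, this scheme still works with a correlation receiver. If a window contains fewer than $\rho/2$ errors, it is aligned exactly when all $n-1$ correlations $R_s$ are positive.

Theorem \ref{rank} loses a constant factor when $\rho\le\sqrt{KL}$. In that range we keep one distinguished cyclic shift of a word, as is done for index one in \cite{GGW,E}. We choose the shift that correlates best with a random pattern, and require that it win by a margin.

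Let $W$ be an interval of $m=\lfloor\varphi n\rfloor$ slots, where $0<\varphi\le1/2$. For $\gamma\ge0$ and $c\in[-1,1]^W$, put
\[
S_s(x)=\sum_{t\in W}c_tx_{t+s},\qquad\Phi_s(x)=\sum_{t\in W}(\gamma+c_t)x_{t+s}.
\]
We say that $x$ has \textit{margin} $\Delta$ if $\Phi_0(x)\ge\Phi_s(x)+\Delta$ for all $s\ne0$. In the next two propositions, $x\in\X$ and $c$ are independent and uniform.

\begin{proposition}\label{margin}
Fix $\varphi$, $\gamma$, and $0\le\alpha<1$. Suppose that $K/L\to\infty$, that $0<\Delta=O(\sqrt{KL})$, and that $\mathcal{G}\subseteq\X$ satisfies
\begin{equation}\label{eq:G}
\Pr(x\in\mathcal{G}\text{ and $x$ has margin }0)\ge(1-\alpha)/n .
\end{equation}
Then for some $c$, the words of $\mathcal{G}$ with margin $\Delta$ and $|S_0|=O(\sqrt{KL})$ form a fraction at least
\[
\frac{1-\alpha-o(1)}{n}\exp\left(-O\big(\Delta\sqrt{L/K}\big)\right)
\]
of $\X$.
\end{proposition}
\begin{IEEEproof}
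For $s\ne0$ let $Y_s=\sum_{t\in W}x_t(1-x_{t+s})(1-c_t^2)$. Its mean is at least $(\frac23-o(1))\varphi v$. McDiarmid's inequality, applied first to $\E[Y_s\mid x]$ and then to $Y_s$ given $x$, shows that $\Pr(Y_s<\varphi v/2)\le e^{-\Omega(K)}=o(n^{-2})$. Applied given $x$, it also shows that $\Pr(|S_0|>3\sqrt{KL})\le2n^{-9/4}$. Remove all these exceptional outcomes from the event in \eqref{eq:G}. The remaining event $\mathcal{E}$ has probability at least $(1-\alpha-o(1))/n$.

Put $\eta=2\Delta/(\varphi v)=o(1)$. Consider the map that fixes $x$ and replaces each $c_t$ by $c_t+\eta x_t(1-c_t^2)$. For each $x$ it is a smooth bijection of $[-1,1]^W$. On $\mathcal{E}$ it increases $\Phi_0-\Phi_s$ by $\eta Y_s\ge\Delta$, and it changes $S_0$ by at most $2\eta K=O(\Delta)$. Its Jacobian on $\mathcal{E}$ is
\[
\prod_{t\in W}(1-2\eta x_tc_t)\ge\exp(-2\eta|S_0|-8\eta^2K)\ge\exp\left(-O\big(\Delta\sqrt{L/K}\big)\right).
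\]
The image of $\mathcal{E}$ thus has at least the stated probability. Averaging over $c$ completes the proof.
\end{IEEEproof}

A margin will take care of all offsets except those near $n/2$. For these we use the constant $\gamma$, which makes the middle of the winning shift slightly heavier than its ends. Write $e_x(J)=\sum_{t\in J}(x_t-w)$.

\begin{proposition}\label{heavy}
Suppose that $K\to\infty$, and let $W$ start at slot $\lfloor(n-m)/2\rfloor$. For every $0<\alpha<1$ there are positive constants $\varphi$, $\gamma$, and $\theta$ such that \eqref{eq:G} holds for all large $n$, where $\mathcal{G}$ is the set of words with
\[
e_x(W)\ge0.97\,\theta\sqrt v\qquad\text{and}\qquad e_x(J)\le0.48\,\theta\sqrt v
\]
for every initial or final segment $J$ of at most $m$ slots.
\end{proposition}
\begin{IEEEproof}
The law of $x$ is invariant under cyclic shifts. So it suffices to show that, with probability at least $1-\alpha$, the shifted word $(x_{t+s})_t$ lies in $\mathcal{G}$ for every $s$ that maximizes $\Phi_s(x)$.

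The process $\tau\mapsto e_x([0,\tau n))/\sqrt v$ converges weakly to Brownian motion $B(\tau)$ in the unrestricted case, and to the bridge $B(\tau)-\tau B(1)$ in the constant-weight case \cite[Theorems 16.1 and 24.1]{Bi}. For an arc $J$ of $\mathbb{R}/\mathbb{Z}$, let $b(J)$ be the increment of the limit process over $J$, where the two pieces are added if $J$ wraps around. Take $\varphi=1/k$ and $\theta=\sqrt{2\varphi\ln k}$ for an integer $k$. We claim that, with probability tending to one as $k\to\infty$:
\begin{itemize}
\item[(a)] some arc $J$ of length $\varphi$ has $b(J)>0.99\,\theta$;
\item[(b)] no arcs $J,J'$ of length at most $\varphi$, with midpoints at distance at least $\frac12-\varphi$, have $b(J)\ge0.96\,\theta$ and $b(J')\ge0.47\,\theta$.
\end{itemize}
Passing from $B$ to the bridge changes these increments by at most $\varphi|B(1)|=o(\theta)$, so we may argue with $B$. The maximum of its $k$ independent increments over disjoint arcs of length $\varphi$ is $(1+o(1))\theta$ in probability, which gives (a).

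For (b), every such pair $J,J'$ lies in one of $k$ fixed pairs of antipodal arcs of length $4\varphi$. Within one such arc, the relevant increments have variance at most $\varphi$, and their supremum has mean $O(\sqrt\varphi)=o(\theta)$. By the Borell--TIS inequality \cite[Theorem 2.1.1]{AT}, the supremum exceeds its mean by $y$ with probability at most $e^{-y^2/(2\varphi)}$. The two antipodal arcs are independent. Hence (b) fails with probability at most $k^{1-0.96^2-0.47^2+o(1)}=o(1)$.

Now fix a large $k$. By weak convergence and the uniform continuity of the limit paths, there is a constant $\beta>0$ such that, for large $n$ and $\ell=\lfloor\beta n\rfloor$, the following hold together with probability at least $1-\alpha/2$:
\begin{itemize}
\item[(a$'$)] $e_x(W+s)\ge0.98\,\theta\sqrt v$ for some $2\ell$ cyclically consecutive values of $s$;
\item[(b$'$)] $(x_{t+s})_t\in\mathcal{G}$ whenever $e_x(W+s)\ge0.97\,\theta\sqrt v$.
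\end{itemize}

Cover $\mathbb{Z}_n$ by the $\lceil n/\ell\rceil=O(1)$ cyclic intervals $[i\ell,(i+1)\ell)$, and let $V_i$ be the maximum of $S_s(x)$ over $s$ in the $i$th interval. Given $c$, all $V_i$ have the same mean, and each changes by at most one when a slot is changed. By Proposition \ref{product} and McDiarmid's inequality, there is a constant $A$ such that all $V_i$ lie within $A\sqrt v$ of each other with probability at least $1-\alpha/2$. This constant does not depend on $\gamma$, and we set $\gamma=100A/\theta$.

Suppose that all these events occur. One of the intervals lies within the run in (a$'$). Let $s'$ maximize $S_{s'}$ on it. If $s$ maximizes $\Phi_s$, then
\[
\gamma e_x(W+s)\ge\gamma e_x(W+s')+S_{s'}-S_s\ge(0.98\,\gamma\theta-A)\sqrt v=0.97\,\gamma\theta\sqrt v .
\]
By (b$'$), the shifted word lies in $\mathcal{G}$.
\end{IEEEproof}

\begin{theorem}\label{small}
Suppose that $K/L\to\infty$ and $\rho\le\sqrt{KL}$. For every fixed $0<\alpha<1$,
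\[
r\le L-\ln(1-\alpha)+o(1)+O(\xi),
\]
where the implied constant may depend on $\alpha$.
\end{theorem}
\begin{IEEEproof}
In both cases below, $z$ is a codeword and $y$ is the splice of codewords $x$ and $x'$ with offset $s$.

First assume that $\xi\le\ln L$, so that $\rho=o(\sqrt v)$. Take $W=[a,a+m)$ with $a=\lfloor(n-m)/2\rfloor$, and take $\gamma$, $\theta$, and $\mathcal{G}$ from Proposition \ref{heavy}. Let the code be the set given by Proposition \ref{margin} for $\Delta=(\gamma+1)\rho$. It has the required size.

If $s\le a$, then $\Phi_0(y)=\Phi_s(x)$ and $\Phi_{-s}(y)=\Phi_0(x)$. If $s\ge n-a$, the same holds with $x'$ in place of $x$. Either way, the linear form $\Phi_0-\Phi_{-s}$ is at most $-\Delta$ on $y$ and at least $\Delta$ on $z$. Its coefficients have absolute value at most $2(\gamma+1)$, so $y$ and $z$ differ in at least $\rho$ slots. If $a<s<n-a$, the restriction of $y$ to $W$ consists of a final segment of $x$ and an initial segment of $x'$. Hence
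\[
e_z(W)-e_y(W)\ge(0.97-2\cdot0.48)\,\theta\sqrt v\ge\rho
\]
for large $n$. The code therefore has index $\rho$.

Now assume that $\xi>\ln L$. Take $W=[0,\lfloor n/2\rfloor)$, $\gamma=0$, and $\mathcal{G}=\X$, for which \eqref{eq:G} holds by shift invariance. Apply Proposition \ref{margin} with $\Delta=2\rho$. Divide the range of $\Phi_0=S_0$ into $O(\sqrt{KL}/\rho)=O(L)$ intervals of length $\rho$, and keep only the words in the most popular one. This adds $\ln L+O(1)=O(\xi)$ to the redundancy. If $s\le n/2$, then
\[
\Phi_0(y)=\Phi_s(x)\le\Phi_0(x)-2\rho\le\Phi_0(z)-\rho .
\]
If $s>n/2$, then
\[
\Phi_{-s}(y)=\Phi_0(x')\ge\Phi_0(z)-\rho\ge\Phi_{-s}(z)+\rho .
\]
All coefficients lie in $[-1,1]$, so this code has index $\rho$ as well.
\end{IEEEproof}

It remains to treat frames with very few pulses, which is the usual setting of multipulse PPM.

\begin{theorem}\label{sparse}
In the constant-weight case, let $K=O(L)$ and $1\le\rho\le2K-2$. For large $n$,
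\[
\frac KhL\le r\le\frac Kh\big(L+O(K)\big).
\]
If $\rho\le K-1$, then also
\[
r\le\frac K{K-\rho+1}\left(L+\ln\binom K{\rho-1}+O(1)\right).
\]
\end{theorem}
\begin{IEEEproof}
We identify words with their supports. Write $M=\binom yK$ with real $K\le y\le n$. By Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{Lo}, at least $\binom yh$ sets of size $h$ are contained in codewords of an optimal code. Two words that share $h$ pulses are at distance at most $2(K-h)<\rho$, so different shifts of the code cover different $h$-sets. Since $(y-i)/(n-i)$ is nonincreasing in $i$,
\[
e^{-r}=\prod_{i<K}\frac{y-i}{n-i}\le\Big(\prod_{i<h}\frac{y-i}{n-i}\Big)^{K/h}\le n^{-K/h}.
\]

For the upper bounds, call a word \textit{generic} if it shares at most one pulse with each of its nontrivial cyclic shifts. Let $\mathcal{F}$ be a family of generic words, let $2\le g\le K$, and put $q=(4n\binom Kg)^{-1/g}$. Then $nq\ge\sqrt n/(2K)\ge K^2$ for large $n$. Form a random set $T$ by including each slot independently with probability $q$. Take $x\in\mathcal{F}$ and condition on $x\subseteq T$. At most $K^2$ nontrivial shifts of $x$ meet $x$. So the probability that some nontrivial shift of $x$ has at least $g$ pulses in $T$ is at most
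\[
\binom Kg(nq^g+K^2q^{g-1})\le\frac12 .
\]
Hence, for some $T$, at least $q^K|\mathcal{F}|/2$ words of $\mathcal{F}$ lie in $T$ and have no such shift. Take them as the code. A splice with offset $s$ lies in $T-s$, so it shares at most $g-1$ pulses with any codeword.

We apply this to the generic words of two families. The first is $\X$. The second consists of the words with one pulse in each of $K$ fixed disjoint intervals of $\lfloor n/(4K)\rfloor$ slots inside $(n/3,2n/3)$, and has $e^{-O(K)}|\X|$ members. In each family almost all words are generic, since each of the at most $K^4$ possible coincidences between two differences has probability $O(K/n)$.

For the first family take $g=K-\rho+1$. Every codeword then has at least $\rho$ pulses outside any splice, which gives the last bound. For the second take $g=h$. If $s\notin(n/3,2n/3)$, the splice has weight $K$, and its distance from a codeword is at least $2(K-h+1)\ge\rho$. Otherwise it has at least $K-1$ pulses, none of them in $(n/3,2n/3)$, and the distance is at least $2K-1$. This gives the remaining bound.
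\end{IEEEproof}

We can now put the pieces together.

\begin{IEEEproof}[Proof of Theorem \ref{main}]
In 1), we have $\sqrt{KL}=o(\rho)$, and Proposition \ref{profile} gives $nI_w(\rho/n)=\Theta(\rho^2/K)$, which dominates $L$. Both claims follow from Theorems \ref{converse} and \ref{rank} and parts 2) and 3) of Proposition \ref{profile}.

For 3), recall that $r\ge L$. If $\xi\to0$, Theorem \ref{small} with arbitrarily small $\alpha$ gives $r=L+o(1)$, that is, $M\sim|\X|/n$. If $\xi$ is bounded away from zero, then $\rho\to\infty$, and squaring the bound in Theorem \ref{packing} gives $r-L=\Omega(\xi+\rho^2/K)$. Applied along subsequences, this also shows that $\xi\to0$ is necessary for $M\sim|\X|/n$. The matching upper bound comes from Theorem \ref{small} when $\rho\le\sqrt{KL}$. When $\rho>\sqrt{KL}$, we have $\rho+64\sqrt{KL}\le\min\{65\rho,(2-\varepsilon/2)v\}$ for large $n$, so Theorem \ref{rank} and Proposition \ref{profile} give $r=O(\rho^2/K)$.

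For 2), we may pass to a subsequence on which $K/L$ has a limit in $[0,\infty]$. If the limit is zero, the first two bounds of Theorem \ref{sparse} apply. Otherwise $\rho=o(K)$ and $K/h\to1$. We then use 3) if the limit is infinite. If it is finite, we use the last bound of Theorem \ref{sparse}, in which $\ln\binom K{\rho-1}=o(K)=o(L)$.

Finally, $r=\Theta(L+\rho^2/K)$ follows from 3) when $K/L\to\infty$, because $\xi\le L+\rho^2/K$. It follows from Theorem \ref{sparse} when $K=O(L)$, because $h\ge\varepsilon K/2$. Every sequence has a subsequence of one of these two kinds.
\end{IEEEproof}

\subsection{Modulation layer}\label{mod}
An attractive feature of \cite[Theorem II.1]{F} is that the modulation layer may be any constant-weight code. The averaging argument of Bassalygo and Elias \cite{Ba} lets us keep this freedom at the optimal cost.

\begin{theorem}\label{layer}
For every code $\mathcal{C}\subseteq\X$, there is a code of index $\rho$ in $\X$ that is isometric to a subcode of $\mathcal{C}$ and has at least $e^{-r}|\mathcal{C}|$ codewords. In the constant-weight case, the isometry is a permutation of the time slots.
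\end{theorem}
\begin{IEEEproof}
Let $\mathcal{D}\subseteq\X$ be an optimal code of index $\rho$. Let $\sigma$ be a uniformly random permutation of the slots in the constant-weight case, and a uniformly random translation in the unrestricted case. The image of each word is uniform on $\X$. Thus $\sigma(\mathcal{C})\cap\mathcal{D}$ has expected size $e^{-r}|\mathcal{C}|$, and it always has index $\rho$.
\end{IEEEproof}

The choice $\mathcal{C}=\X$ shows that the factor $e^{-r}$ cannot be improved in general. Any modulation scheme of PPM type can therefore be made self-synchronizing by interleaving and expurgation alone. No slot or pulse is added, and the minimum distance does not decrease.

For example, take shortened BCH codes of fixed minimum distance $d=2t+1$. Theorems \ref{main} and \ref{layer} give binary codes with $(t+1)\log_2n+O(1)$ redundant bits for every $\rho=O(\sqrt{n/\log n})$. This removes both terms of \eqref{eq:LY} that depend on $\rho$. At the top of this range, a DSS would occupy $\Theta(n^{3/4}/\log^{1/4}n)$ slots.

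\section{Concluding remarks}
We determined the order of the optimal redundancy of error-tolerant self-synchronizing codes for every number of pulses. At constant pulse density, it is $\log n+\rho^2/n$, in place of the $\sqrt{\rho n}$ required by a fixed marker. We also found the exact asymptotic rate, and the exact range in which tolerance to errors costs nothing beyond noiseless synchronization.

Within the range of Theorem \ref{main}, the leading constant is left open only when $\rho=\Theta(\sqrt{K\log n})$. There $r=\Theta(\log n)$, and $r/\ln n$ stays bounded away from one if $K/\log n\to\infty$, but we have not found its limit. Larger alphabets are also open, because the proof of Theorem \ref{converse} uses a coupling that is optimal for all pairs of binary distributions at once.

Finally, our gain is asymptotic, and we have not tried to optimize the constants in the error terms. The schemes of \cite{F,TF,LY} come with efficient encoders, while the codes of Theorem \ref{rank} come only with an efficient test for alignment. It would be of interest to reach the rate \eqref{eq:rate} with an encoder that runs in polynomial time.

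\begin{thebibliography}{99}
\bibitem{F} Y. Fujiwara, ``Self-synchronizing pulse position modulation with error tolerance,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013; arXiv:1301.3369.
\bibitem{L71} V. I. Levenshtein, ``One method of constructing quasilinear codes providing synchronization in the presence of errors,'' \emph{Probl. Peredachi Inf.}, vol. 7, no. 3, pp. 30--40, 1971.
\bibitem{TF} Y. Tsunoda and Y. Fujiwara, ``The asymptotics of difference systems of sets for synchronization and phase detection,'' arXiv:2409.10646, 2024.
\bibitem{GGW} S. W. Golomb, B. Gordon, and L. R. Welch, ``Comma-free codes,'' \emph{Canad. J. Math.}, vol. 10, pp. 202--209, 1958.
\bibitem{E} W. L. Eastman, ``On the construction of comma-free codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 11, pp. 263--267, 1965.
\bibitem{L69} V. I. Levenshtein, ``Bounds for codes ensuring error correction and synchronization,'' \emph{Probl. Peredachi Inf.}, vol. 5, no. 2, pp. 3--13, 1969.
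\bibitem{L04} V. I. Levenshtein, ``Combinatorial problems motivated by comma-free codes,'' \emph{J. Combin. Des.}, vol. 12, pp. 184--196, 2004.
\bibitem{LY} M. Levy and E. Yaakobi, ``Mutually uncorrelated codes for DNA storage,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, 2019; arXiv:1804.05371.
\bibitem{Bl} S. R. Blackburn, ``A tight upper bound on non-overlapping codes,'' arXiv:2611.21913, 2026.
\bibitem{McD} C. McDiarmid, ``On the method of bounded differences,'' in \emph{Surveys in Combinatorics}. Cambridge Univ. Press, 1989, pp. 148--188.
\bibitem{BF} J. Bentley and R. Floyd, ``Programming pearls: A sample of brilliance,'' \emph{Commun. ACM}, vol. 30, pp. 754--757, 1987.
\bibitem{Ma} K. Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE Trans. Inf. Theory}, vol. 32, pp. 445--446, 1986.
\bibitem{Ha} L. H. Harper, ``Optimal numberings and isoperimetric problems on graphs,'' \emph{J. Combin. Theory}, vol. 1, pp. 385--393, 1966.
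\bibitem{CEK} D. Christofides, D. Ellis, and P. Keevash, ``An approximate isoperimetric inequality for $r$-sets,'' \emph{Electron. J. Combin.}, vol. 20, no. 4, P15, 2013.
\bibitem{Bi} P. Billingsley, \emph{Convergence of Probability Measures}. Wiley, 1968.
\bibitem{AT} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry}. Springer, 2007.
\bibitem{Lo} L. Lov\'asz, \emph{Combinatorial Problems and Exercises}. North-Holland, 1979.
\bibitem{Ba} L. A. Bassalygo, ``New upper bounds for error correcting codes,'' \emph{Probl. Peredachi Inf.}, vol. 1, no. 4, pp. 41--44, 1965.
\end{thebibliography}
\end{document}
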